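\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{Remas}{Remarks}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\DD}{|\mathrm{D}|}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}


\begin{document}
\title{Sound emission and the time of validity of the low Mach number limit for the isentropic Euler system}
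\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how long a slightly compressible ideal fluid can reproduce an incompressible vortex motion in dimension $d=2$ or $3$. In the first part we prove Lighthill's eighth power law as a lower bound for the emitted acoustic energy, with its exact constant and on arbitrarily long time intervals. The bound holds for classical, weak and measure-valued solutions. As a consequence, if a compact family of vortices contains no incompressible motion with constant quadrupole, then no solution of bounded energy stays near this family for a time longer than $C\eps^{-d-2}$, where $\eps$ is the Mach number. This applies to axisymmetric leapfrogging rings and to the Kirchhoff ellipses, including the stable ones. In the second part we show that the criterion, the exponent and the constant are optimal among measure-valued solutions. In this class, a periodic flow of finite energy can be approximated uniformly in time if and only if its quadrupole is constant.
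\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We are concerned with the behavior, on very long time intervals, of a slightly compressible ideal fluid filling $\RR^d$, $d\in\{2,3\}$. We have in mind especially the axisymmetric flows without swirl, although the main theorem needs no symmetry. The velocity $v$ and the rescaled fluctuation $c$ of the sound speed solve
\begin{equation}\label{comp}
\left\{
\begin{array}{l}
\partial_t v+v\cdot\nabla v+\bar\gamma c\nabla c+\frac1\eps\nabla c=0,\\[0.4ex]
\partial_t c+v\cdot\nabla c+\bar\gamma c\diver v+\frac1\eps\diver v=0,
\end{array}
\right.
\end{equation}
where $\bar\gamma>0$ is fixed and $\eps$ is the Mach number. When $\eps$ goes to zero one expects to recover the incompressible Euler system
\begin{equation}\label{inc}
\partial_tV+V\cdot\nabla V+\nabla p=0,\qquad \diver V=0.
\end{equation}

On bounded time intervals this limit is well understood. It was justified by Klainerman and Majda \cite{KM} for well-prepared data and by Ukai \cite{Ukai} for ill-prepared data. Weak and measure-valued solutions are treated in \cite{FN,FKM}. When \eqref{inc} is globally well-posed one can follow the solutions on growing intervals. Their length is of order $\log\log\frac1\eps$ in the plane, see Sideris \cite{Sid2} and Dutrifoy and Hmidi \cite{DH}, and of order $\log\log\log\frac1\eps$ for axisymmetric flows without swirl, see Hmidi \cite{H}. On the other hand, classical solutions of \eqref{comp} can break down in finite time \cite{Sid1,KWYY}.

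These results leave open the question of when the incompressible description must cease to hold. An unstable flow is of course lost quickly, and the phase of a periodic flow may drift. The real question is whether a recurrent motion, such as a rotating vortex or a pair of leapfrogging rings, can persist up to changes of phase and position. Aeroacoustics suggests that it cannot. According to Lighthill \cite{L}, a three-dimensional flow radiates sound with power
\begin{equation}\label{light}
\frac{\eps^5}{30\pi}\,|\ddot Q(t)|^2,\qquad Q(t)=\int_{\RR^3}V\otimes V\,dx.
\end{equation}
In physical units this is the eighth power law. It has been developed by formal asymptotics, see \cite{Crow,Mo,Howe}, and the destabilizing effect of the radiation was found by Broadbent and Moore \cite{BM}. Formula \eqref{light} predicts an effect of order one at time $\eps^{-5}$, and its planar analogue at time $\eps^{-4}$. These times lie far beyond the works quoted above, and we know of no rigorous result on this scale. Our purpose is to prove the prediction as an inequality which is valid for all solutions.

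Since shocks may occur, we use a wide notion of solution. Set
$$
\gamma=1+2\bar\gamma,\quad \rho=(1+\eps\bar\gamma c)^{1/\bar\gamma},\quad m=\rho v,\quad \sigma=\frac{\rho-1}{\eps},\quad \Pi=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma\eps^2}\ge0.
$$
Then \eqref{comp} is the case $R_v=0$, $R_p=0$ of the system
\begin{equation}\label{gen}
\left\{
\begin{array}{l}
\eps\partial_t\sigma+\diver m=0,\\[0.4ex]
\partial_tm+\frac1\eps\nabla\sigma+\diver\TT=0,
\end{array}
\right.
\qquad \TT=\rho v\otimes v+R_v+(\Pi+R_p)\Id.
\end{equation}
A \emph{generalized solution} is a solution of \eqref{gen} in the sense of distributions such that $\rho\geq 0$, the pair $(\rho,m)$ is weakly continuous in time, $R_v(t)$ is a nonnegative symmetric matrix of measures and $R_p(t)$ is a nonnegative measure. This covers classical solutions, weak solutions and the dissipative solutions which arise as limits of approximation schemes \cite{BFH,FH}. No energy inequality is required. The energy density relative to a vector field $w$, and the total energy, are
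$$
e_w=\frac12\big(\rho|v-w|^2+\tr R_v\big)+\frac{\Pi+R_p}{\gamma-1},\qquad \En=\int_{\RR^d}e_0.
$$
The acoustic unknown and the acoustic energy at bounded frequencies are
$$
W=\sigma+i\DD^{-1}\diver m,\qquad \Ac(t)=\frac12\big\|\mathbf 1_{\{\DD\le1\}}W(t)\big\|_{L^2}^2.
$$

We now describe the incompressible motions.

\begin{defi}\label{family}
A \emph{vortex family} is a nonempty set $\KK$ of nonzero divergence-free fields, tending to zero at infinity, whose vorticities are uniformly bounded and supported in a fixed ball. We ask that $\KK$ be closed for uniform convergence and, if $d=2$, that its elements have the same circulation $\Gamma$. The \emph{quadrupole} of $u\in\KK$ is
$$
Q[u]=\int_{\RR^d}\big(u\otimes u-G\otimes G\big)dx.
$$
Here $G=0$ if $d=3$. If $d=2$, then $G$ is a fixed smooth circular field equal to $\frac{\Gamma x^\perp}{2\pi|x|^2}$ for $|x|\ge1$, with $G=0$ when $\Gamma=0$.

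A \emph{$\KK$-flow} is a continuous weak solution $V$ of \eqref{inc} on $\RR\times\RR^d$ such that each $V(t)$ is a translate of an element of $\KK$. It is \emph{silent} if $Q[V(t)]$ does not depend on $t$.
\end{defi}

\begin{defi}\label{follow}
A generalized solution \emph{$(\delta,E)$-follows} $\KK$ on $[0,L]$ if there are a continuous path $X(t)$ and a measurable map $t\mapsto u(t)\in\KK$ such that $w(t,x)=u(t)(x-X(t))$ satisfies
$$
\int_{|x-X(t)|\le\frac1{\delta\eps}}e_{w(t)}\le\delta\qquad\hbox{and}\qquad\int_{\RR^d}e_{w(t)}\le E,\qquad\forall t\in[0,L].
$$
\end{defi}

Thus closeness is required only within a fixed number of acoustic wavelengths from the vortex. Sound of any bounded energy is allowed further away, as is natural for ill-prepared data. When $G=0$ the second condition holds for some $E$ as soon as the total energy is bounded.

In Section \ref{sec2} we attach to $\KK$ a number $\PP(\KK)\in[0,+\infty]$, its \emph{acoustic power}. For $d=3$ it is the least mean value of $\frac1{30\pi}|\ddot Q|^2$ among statistically stationary $\KK$-flows. Our main result is the following.

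\begin{thm}\label{thm1}
Let $\KK$ be a vortex family. Then $\PP(\KK)>0$ if and only if there is no silent $\KK$-flow. In that case let $0<P<\PP(\KK)$ and $E>0$. There exists $\delta>0$ such that, for $0<\eps\le\delta$ and $L\ge1/\eps$, every generalized solution which $(\delta,E)$-follows $\KK$ on $[0,L]$ satisfies
\begin{equation}\label{main}
\Big(\sqrt{\Ac(0)}+\sqrt{\Ac(L)}\Big)^2\ge P\,\eps^{d+2}L.
\end{equation}
In particular,
\begin{equation}\label{exit}
L\le\frac{4E+1}{P}\,\eps^{-d-2}.
\end{equation}
\end{thm}

So an arbitrarily small compressibility selects among the incompressible motions: only the families containing a silent flow can be followed beyond the time $\eps^{-d-2}$. For solutions which do not create energy, the emitted sound is paid for by the vortex.

\begin{cor}\label{cor1}
In Theorem \ref{thm1}, assume that $G=0$ and let $\eta>0$. If $\delta$ is small enough, and if moreover $\int_{\RR^d} e_{w(0)}\le\delta$ and $\En(L)\le\En(0)$, then
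$$
\frac12\|w(L)\|_{L^2}^2+P\,\eps^{d+2}L\le\frac12\|w(0)\|_{L^2}^2+\eta.
$$
\end{cor}

We call \emph{periodic flow} a solution of \eqref{inc} of the form $V(t,x)=\VV(t,x-Ut)$, where $U\in\RR^d$, the field $\VV$ is continuous and periodic in $t$, and the orbit $\KK=\{\VV(t),\,t\in\RR\}$ is a vortex family. We then write $\PP(V)$ for $\PP(\KK)$.

\begin{cor}\label{cor2}
Let $V$ be a periodic flow of one of the following types.
\begin{enumerate}
\item $d=3$ and $V$ is an axisymmetric pair of thin leapfrogging rings, in the sense of Section \ref{rings}.
\item $d=2$ and the vorticity $\Omega$ of $V$ rotates rigidly around the origin with angular velocity $\alpha\ne0$, and $I=\int(x_1+ix_2)^2\,\Omega(0,x)\,dx\neq0$.
\end{enumerate}
Then $\PP(V)>0$, and in the second case $\PP(V)=\frac14|\alpha|^5|I|^2$. Hence for every $E$ there are $\delta,C>0$ such that, for $\eps\le\delta$, no generalized solution $(\delta,E)$-follows the orbit of $V$ during a time longer than $C\eps^{-d-2}$.
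\end{cor}

\begin{Remas}
\begin{enumerate}
\item Time-periodic leapfrogging rings for \eqref{inc} have been constructed by Garc\'ia, Hassainia and Hmidi \cite{GHH}. The second case contains the well-separated corotating pairs \cite{HM} and every non-circular Kirchhoff ellipse. The ellipses of aspect ratio less than $3$ are nonlinearly stable for \eqref{inc}, see Tang \cite{Tang}.
\item In particular \eqref{comp} has no time-periodic or quasi-periodic solution close to these flows. For the analogous effect in nonlinear wave equations, see Sigal \cite{Sigal} and Soffer and Weinstein \cite{SW}.
\end{enumerate}
\end{Remas}

Let us describe the proof. As observed by Lighthill, \eqref{gen} is an exact linear wave equation with source $\diver\diver\TT$. One would like to replace $\TT$ by the point source $Q\,\delta_{X(t)}$. The difference is only bounded in the space of measures, and it contains the waves emitted earlier. These move at the speed of sound, so the direct bound for the radiation of the difference is much larger than the signal. We therefore do not estimate this radiation. We test the equation against the free wave generated by the point source alone. Because the vortex is subsonic, this wave is bounded independently of $L$ and decays away from the vortex, so that only the mass of the difference matters. The unknown motion of $w(t)$ inside $\KK$ is handled by compactness and an invariant measure. In dimension two a nonzero circulation creates a logarithmic divergence, which is removed by integrating by parts in time.

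In the second part of the paper we show that Theorem \ref{thm1} cannot be improved in its class of solutions.

\begin{thm}\label{thm2}
Let $V$ be a periodic flow with $G=0$ and let $\delta>0$. There is $c_0>0$ such that, for all small $\eps$, there exists a generalized solution on $[0,L]$, $L=c_0\,\eps^{-d-2}$, which has constant total energy and satisfies
\begin{equation}\label{close}
\int_{\RR^d}e_{V(t)}\le\delta,\quad\forall t\in[0,L],\qquad\hbox{and}\qquad
\limsup_{\eps\to0}\frac{\big(\sqrt{\Ac(0)}+\sqrt{\Ac(L)}\big)^2}{\eps^{d+2}L}\le\PP(V).
\end{equation}
If $V$ is silent, the solution can be taken global in time, with the first bound in \eqref{close} valid for all $t$.
\end{thm}

\begin{Remas}
\begin{enumerate}
\item By Theorems \ref{thm1} and \ref{thm2}, a periodic flow of finite energy is a low Mach number limit of generalized solutions, uniformly in time, if and only if it is silent. Otherwise the maximal time of validity is exactly of order $\eps^{-d-2}$.
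\item The solutions of Theorem \ref{thm2} carry small nonzero defects $R_v,R_p$, already at $t=0$. They are subsolutions in the language of \cite{DS}. We do not prove that a classical solution exists up to the time $\eps^{-d-2}$, nor that it can realize equality in \eqref{main}. For classical solutions, Theorem \ref{thm1} says that they leave $\KK$ or break down before the time \eqref{exit}.
\end{enumerate}
\end{Remas}

Section 2 defines the acoustic power. Section 3 collects the consequences of the energy bounds, and Section 4 constructs the test wave. In Section 5 we compute the quadrupole of vortex rings and of rotating vortices. Theorem \ref{thm1} and its corollaries are proved in Section 6, and Theorem \ref{thm2} in Section 7. Two technical lemmas are postponed to Section 8.

\section{The functional tool box}\label{sec2}

{\it Notations:}

$\bullet$ The letter $C$ denotes constants which may depend on $\gamma$, $\KK$, $E$ and on the cut-off $\beta$ below, but never on $\eps$, $\delta$ or $L$.

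$\bullet$ We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\langle f,g\rangle=\int f\cdot\bar g$. In Fourier variables $\theta$ is the direction of the frequency.

$\bullet$ For a symmetric matrix we set $A[\theta]=A:\theta\otimes\theta$. For two vectors we set $2a\odot b=a\otimes b+b\otimes a$.

\subsection{Vortex families}
By the Biot--Savart law, the elements of a vortex family are equicontinuous and satisfy
\begin{equation}\label{decay}
|u(x)-G(x)|\le C\langle x\rangle^{-d},\qquad |u\otimes u-G\otimes G|(x)\le C\langle x\rangle^{-d-1}.
\end{equation}
For $d=3$ one uses that the vorticity has zero mean. Hence $\KK$ is compact for uniform convergence, and $Q$ is continuous on $\KK$. Since $\nabla(G\otimes G)$ is integrable with zero integral, $Q$ is invariant under translations of $u$.

A divergence-free field which tends to zero at infinity and is orthogonal to all divergence-free test fields is harmonic, hence zero. So these test fields separate the translates of the elements of $\KK$ from each other and from zero.

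\subsection{Acoustic power}
Let $\mathcal B$ be the set of measurable functions $q$ on $\RR$, with values in the symmetric matrices, such that $|q|\le\sup_\KK|Q|$. It is compact and metrizable for the weak-$*$ topology, and time shifts act continuously on it. We denote by $\XX\subset\mathcal B$ the set of the functions $t\mapsto Q[V(t)]$, where $V$ is a $\KK$-flow. We shall see in Proposition \ref{limit} that $\XX$ is compact for locally uniform convergence, so that the two topologies agree on it.

Let $\mu$ be a shift-invariant probability measure on $\XX$. By Bochner's theorem there is a finite, positive and even measure $\nu_\mu$ on $\RR$ such that
$$
\int_\XX\int_{\Sph}q(t)[\theta]\,q(0)[\theta]\,d\theta\,d\mu(q)=\int_\RR e^{it\tau}d\nu_\mu(\tau).
$$

\begin{defi}
We set
$$
\PP(\mu)=\frac1{2(2\pi)^{d-1}}\int_0^\infty\tau^{d+1}d\nu_\mu(\tau)\qquad\hbox{and}\qquad\PP(\KK)=\inf_\mu\PP(\mu),
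$$
with $\PP(\KK)=+\infty$ if there is no $\KK$-flow.
\end{defi}

For $d=3$ the trace of $q$ is constant by conservation of energy, and $\int_{\mathbb S^2}A[\theta]^2d\theta=\frac{8\pi}{15}|A|^2$ for traceless $A$. Therefore $\PP(\mu)$ is the mean value of $\frac1{30\pi}|\ddot q|^2$, in agreement with \eqref{light}.

Let $\beta\in C_c^\infty(]0,+\infty[)$ with $0\le\beta\le1$. Define the Schwartz function $h_\beta$ by $\widehat{h_\beta}(\tau)=\beta(\tau)\tau^{\frac{d+1}2}$, and set
$$
J_\beta(q)=(2\pi)^{1-d}\int_{\Sph}\big|(h_\beta*q)(0)[\theta]\big|^2d\theta.
$$
The function $J_\beta$ is continuous on $\mathcal B$, and
\begin{equation}\label{Pbeta}
\PP_\beta(\mu):=\frac12\int J_\beta\,d\mu=\frac1{2(2\pi)^{d-1}}\int_0^\infty\beta^2(\tau)\tau^{d+1}d\nu_\mu(\tau),\qquad \PP(\mu)=\sup_\beta\PP_\beta(\mu).
\end{equation}

Let $\KK$ be the orbit of a periodic flow $V$ of period $2\pi/\omega$. By Yudovich's uniqueness theorem for bounded vorticities \cite{Y}, every $\KK$-flow is a space-time translate of $V$. There is then only one measure $\mu$. Writing $Q[V(t)]=\sum_kQ_ke^{ik\omega t}$, we get
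\begin{equation}\label{Pper}
\PP(V)=\frac1{2(2\pi)^{d-1}}\sum_{k\ge1}(k\omega)^{d+1}\int_{\Sph}\big|Q_k[\theta]\big|^2d\theta.
\end{equation}

\section{Energy estimates}

In this section the time is fixed and $w$ is a translate of an element of $\KK$. We set $n=m-w$. A direct computation gives
\begin{equation}\label{split}
\TT=w\otimes w+2w\odot n+\TT',\qquad \TT'=\rho(v-w)\otimes(v-w)-\eps\sigma\,w\otimes w+R_v+(\Pi+R_p)\Id.
\end{equation}

\begin{prop}\label{energy}
Assume that $\int e_w\le E$ and $\eps\le1$.
\begin{enumerate}
\item We can write $(\sigma,n)=(\sigma_1,n_1)+(\sigma_2,n_2)$ in such a way that, for every Borel set $O$,
$$
\|(\sigma_1,n_1)\|_{L^2(O)}\le C\Big(\int_Oe_w\Big)^{\frac12},\qquad\|(\sigma_2,n_2)\|_{L^1}\le C\eps.
$$
\item For every Borel set $O$ we have $\int_O|\TT'|\le C\int_Oe_w+C\eps$.
\item We have $\Ac\le\int e_w+o(1)$, where $o(1)\to0$ as $\eps\to0$, uniformly with respect to the solution.
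\end{enumerate}
\end{prop}

\begin{proof}
Let $0<\kappa\le\frac12$ and $\Sigma=\{|\rho-1|\le\kappa\}$. Taylor's formula and the strict convexity of $\rho^\gamma$ give
$$
\tfrac12\big(\sigma^2+\rho^2|v-w|^2\big)\le(1+C\kappa)e_w\quad\hbox{on }\Sigma,\qquad \rho+|\rho-1|\le C_\kappa\eps^2\Pi\quad\hbox{outside }\Sigma.
$$
By the second bound and the Cauchy--Schwarz inequality,
$$
\int_{\Sigma^c}\big(|\sigma|+\rho|v-w|\big)dx\le C_\kappa\eps.
$$
Since $n=\rho(v-w)+\eps\sigma w$ and $w$ is bounded, we obtain (1) by restricting to $\Sigma$ and to $\Sigma^c$, with $\kappa=\frac12$. Point (2) follows from (1) and \eqref{split}, because $w$ is bounded in $L^4\cap L^\infty$.

For (3) we note that $\diver m=\diver n$ and that the frequency cut-off maps $L^1$ into $L^2$. The same splitting yields
$$
\sqrt\Ac\le\Big((1+C\kappa)\int e_w\Big)^{\frac12}+C_\kappa\eps.
$$
We choose first $\kappa$ and then $\eps$ small.
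\end{proof}

In particular, the masses of $m$ and $\TT$ on unit balls are uniformly bounded. The system \eqref{gen} can thus be tested against Schwartz functions.

\section{Dispersive estimates}

It follows from \eqref{gen} that
\begin{equation}\label{wave}
\partial_tW-\frac i\eps\DD W=-i\DD^{-1}\diver\diver\TT.
\end{equation}
We shall test this equation against the wave emitted by a moving point source.

Fix $\beta$ as in Section \ref{sec2}. Let $q\in\mathcal B$ vanish outside $[0,L]$, and let $Y:[0,L]\to\RR^d$ satisfy $|\dot Y|\le C$. We define
$$
F(\eta)=\beta(|\eta|)\,|\eta|\int_0^Le^{-it|\eta|-i\eps\eta\cdot Y(t)}q(t)[\theta]\,dt,\qquad B=(2\pi)^{-d}\|F\|_{L^2}^2,
$$
and the matrix-valued function
$$
\phi(s,x)=(2\pi)^{-d}\int_{\RR^d}e^{is|\eta|+i\eps\eta\cdot x}\beta(|\eta|)\,|\eta|\,F(\eta)\,\theta\otimes\theta\,d\eta.
$$
Let $\phi_1$ be given by the same formula with the extra factor $(i|\eta|)^{-1}$, so that $\partial_s\phi_1=\phi$.

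\begin{prop}\label{test}
For small $\eps$ the following assertions hold.
\begin{enumerate}
\item For $s\in[0,L]$ and $x\in\RR^d$,
$$
|\phi|+|\phi_1|+|\partial_s\phi|+\frac1\eps\big(|\nabla\phi|+|\nabla\phi_1|\big)\le C\big\langle\eps(x-Y(s))\big\rangle^{-\frac{d-1}2}.
$$
\item We have
$$
B=\int_0^Lq(s):\overline{\phi(s,Y(s))}\,ds=\int_0^LJ_\beta\big(q(s+\cdot)\big)ds+O(1+\eps L).
$$
\item Every generalized solution which $(\delta,E)$-follows $\KK$ on $[0,L]$ satisfies
$$
\eps^{\frac{d+2}2}\Big|\int_0^L\langle\TT(s),\phi(s)\rangle\,ds\Big|\le\sqrt{2B}\,\Big(\sqrt{\Ac(0)}+\sqrt{\Ac(L)}\Big).
$$
\end{enumerate}
\end{prop}

\begin{proof}
{\bf(1)} Inserting the definition of $F$, we find
$$
\phi(s,x)=\int_0^LK\big(s-t,\eps(x-Y(t))\big)q(t)\,dt,
$$
where the entries of $K$ are kernels of the type considered in Lemma \ref{kernel}. The same is true for $\phi_1$, $\partial_s\phi$, $\eps^{-1}\nabla\phi$ and $\eps^{-1}\nabla\phi_1$. So the claim follows from that lemma.

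{\bf(2)} The first identity is Fubini's theorem. Applying \eqref{stat} to $\nabla_yK$, we get
$$
|K(t,y)-K(t,0)|\le C|y|\langle t\rangle^{-3}\qquad\hbox{for}\quad|y|\le|t|/2.
$$
Since $\eps|Y(s)-Y(t)|\le C\eps|s-t|$, replacing $Y$ by $0$ changes $B$ by $O(\eps L)$. When $Y=0$, polar coordinates and Plancherel's theorem give
$$
B=(2\pi)^{-d}\int_0^\infty\beta^2(\tau)\tau^{d+1}\int_{\Sph}\big|\widehat q(\tau)[\theta]\big|^2d\theta\,d\tau=\int_\RR J_\beta\big(q(s+\cdot)\big)ds.
$$
The function $h_\beta*q$ decays rapidly outside $[0,L]$. Hence the values $s\notin[0,L]$ contribute $O(1)$.

{\bf(3)} Define $\zeta$ by $\widehat\zeta(s,\eps\eta)=e^{is|\eta|}\beta(|\eta|)F(\eta)$. It is a Schwartz function of $x$, with spectrum in the unit ball and away from the origin. It satisfies
$$
\partial_s\zeta=\frac i\eps\DD\zeta,\qquad\|\zeta(s)\|_{L^2}^2\le\eps^dB,\qquad\nabla^2\DD^{-1}\zeta=-\eps^{d+1}\phi.
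$$
By \eqref{wave} we have $\frac d{ds}\langle W,\zeta\rangle=i\eps^{d+1}\langle\TT,\phi\rangle$. We integrate over $[0,L]$ and use the bound $|\langle W,\zeta\rangle|\le\sqrt{2\Ac}\,\|\zeta\|_{L^2}$ at both ends.
\end{proof}

\section{Axisymmetric flows and rotating vortices}

\subsection{Leapfrogging rings}\label{rings}
Let $M\ge1$ and $\kappa>0$. We call \emph{$(M,\kappa)$-pair} an axisymmetric divergence-free field without swirl, tending to zero at infinity, whose vorticity is $(\Omega_1+\Omega_2)(r,z)\,e_\vartheta$ in cylindrical coordinates $(r,\vartheta,z)$, with the following properties. Each $\Omega_j$ is supported in a disc of radius $a$ and center $(r_j,z_j)$, and
$$
0\le\Omega_j\le\frac M{a^2},\qquad\int\Omega_j\,dr\,dz=1,\qquad|r_j-1|\le\kappa,\qquad a\le\kappa\ell,\qquad\ell\le\kappa,
$$
where $\ell$ is the distance between the two centers.

\begin{prop}\label{leap}
For every $M$ there is $\kappa(M)>0$ with the following property. If $u$ is an $(M,\kappa(M))$-pair with $z_1=z_2$, and $\tilde u$ is an $(M,\kappa(M))$-pair with $r_1=r_2$, then $Q[u]\ne Q[\tilde u]$.
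\end{prop}

We say that a flow is a \emph{pair of thin leapfrogging rings} if, in suitable units, it passes through two such configurations. In the first one a ring lies inside the other, and in the second one it lies ahead of the other.

\begin{proof}
Let $u=(u_h,u_3)$ be a pair and $\Omega$ its vorticity. The vector $\widehat u(\xi)$ lies in the meridian plane of $\xi$ and is orthogonal to $\xi$. Thus
$$
|\widehat u|^2=|\xi|^{-2}|\widehat\Omega|^2,\qquad|\widehat{u_h}|^2=\xi_3^2|\xi|^{-4}|\widehat\Omega|^2.
$$
These multipliers have kernels $\frac1{4\pi|x|}$ and $\frac1{8\pi}\big(\frac1{|x|}-\frac{x_3^2}{|x|^3}\big)$. Consequently
$$
2Q_{33}-\tr Q=\int\big(|u|^2-2|u_h|^2\big)dx=\frac1{4\pi}\iint\frac{(x_3-x_3')^2}{|x-x'|^3}\,\Omega(x)\cdot\Omega(x')\,dx\,dx'.
$$
Set $D^2=(r-r')^2+(z-z')^2$. After integration in the angles, the right-hand side is the quadratic form in $\Omega_1+\Omega_2$, for the measure $dr\,dz$, whose kernel is
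$$
\frac{rr'}2\int_{-\pi}^\pi\frac{(z-z')^2\cos\vartheta}{\big(D^2+4rr'\sin^2\frac\vartheta2\big)^{3/2}}\,d\vartheta=\frac{(z-z')^2}{D^2}+o(1).
$$
Here $o(1)$ tends to zero with $\kappa$, uniformly on the supports. It follows that
$$
2Q_{33}-\tr Q=S_1+S_2+2\frac{(z_1-z_2)^2}{\ell^2}+o(1),\qquad S_j=\iint\frac{(z-z')^2}{D^2}\,\Omega_j(r,z)\,\Omega_j(r',z').
$$
A double sector of opening $b$ with vertex in the $j$-th disc contains at most $CMb$ of the mass of $\Omega_j$. Applying this to horizontal and to vertical sectors, we get $c_M\le S_j\le1-c_M$ for some $c_M>0$. Therefore $2Q_{33}-\tr Q$ is at most $2-2c_M+o(1)$ for $u$, and at least $2+2c_M-o(1)$ for $\tilde u$.
\end{proof}

\subsection{Rotating vortices}

\begin{prop}\label{rot}
In the second case of Corollary \ref{cor2} we have $\PP(V)=\frac14|\alpha|^5|I|^2$.
\end{prop}

\begin{proof}
Let $Z=x_1+ix_2$ and let $\chi$ be a radial cut-off equal to $1$ near the origin. We test \eqref{inc} against $\nabla^\perp\big(Z^2\chi(x/R)\big)$. The tensor $G\otimes G$ gives no contribution, by symmetry. Letting $R\to\infty$ and using \eqref{decay}, we obtain
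$$
\frac d{dt}\int Z^2\,\Omega\,dx=2i\,\big(Q_{11}-Q_{22}+2iQ_{12}\big).
$$
The integral on the left equals $Ie^{2i\alpha t}$, and $\tr Q$ is constant. Hence for $\theta=(\cos\vartheta,\sin\vartheta)$ we have
$$
Q[\theta]=\frac12\tr Q+\frac\alpha2\,\mathrm{Re}\big(Ie^{2i\alpha t-2i\vartheta}\big).
$$
The only positive frequency is $2|\alpha|$, and its coefficient has modulus $\frac14|\alpha I|$. Formula \eqref{Pper} gives the result.
\end{proof}

For the elliptic patch of vorticity $1$ and semi-axes $a>b$, one has $\alpha=\frac{ab}{(a+b)^2}$ and $|I|=\frac\pi4ab(a^2-b^2)$.

\section{Radiating flows}

Throughout this section we consider a generalized solution which $(\delta,E)$-follows $\KK$ on $[0,L]$, with $\eps\le\delta$ and $\delta$ small. We set
$$
q(t)=Q[w(t)]\quad\hbox{for }t\in[0,L],\qquad q(t)=0\quad\hbox{otherwise}.
$$

\subsection{Incompressible limit}
Let $\psi$ be a divergence-free test field and $\psi_b=\psi(\cdot-b)$. By \eqref{gen} and Proposition \ref{energy},
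\begin{equation}\label{weak1}
\frac d{dt}\langle m,\psi_b\rangle=\langle\TT,\nabla\psi_b\rangle,\qquad|\langle\TT,\nabla\psi_b\rangle|\le C_\psi,
\end{equation}
uniformly in $b$. If the support of $\psi_b$ lies in the ball $|x-X(t)|\le\frac1{\delta\eps}$, then moreover
\begin{equation}\label{weak2}
|\langle m-w,\psi_b\rangle|+|\langle\TT-w\otimes w,\nabla\psi_b\rangle|\le C_\psi\sqrt\delta.
\end{equation}

\begin{prop}\label{limit}
\begin{enumerate}
\item There are $t_0,R_0>0$, depending only on $\gamma$, $\KK$ and $E$, such that for small $\delta$ we have $|X(t)-X(t')|\le R_0$ whenever $|t-t'|\le t_0$.
\item Consider a sequence of such solutions with $\delta_k\to0$, and times $s_k$ with $s_k\to\infty$ and $L_k-s_k\to\infty$. Then a subsequence of $q_k(s_k+\cdot)$ converges locally uniformly to an element of $\XX$.
\item The set $\XX$ is compact for locally uniform convergence.
\end{enumerate}
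\end{prop}

\begin{proof}
{\bf(1)} Since $\KK$ is compact and $0\notin\KK$, there are $c_1>0$ and finitely many divergence-free test fields $\psi^j$ such that $\max_j|\langle u,\psi^j\rangle|\ge2c_1$ for all $u\in\KK$. By \eqref{decay} there is $R_0$ such that
$$
|\langle u(\cdot-a),\psi^j\rangle|\le c_1\qquad\hbox{for all } u\in\KK,\ |a|\ge R_0 \hbox{ and all } j.
$$
Suppose that $|X(t')-X(t)|=R_0$. We use \eqref{weak1} and \eqref{weak2} with $b=X(t)$, at the times $t$ and $t'$. This gives $2c_1\le c_1+C|t-t'|+C\sqrt\delta$, which is impossible if $|t-t'|$ and $\delta$ are small. The claim follows from the continuity of $X$.

{\bf(2)} After translations we may assume that $s_k=0$ and $X_k(0)=0$. By (1), for $t$ in a bounded interval the fields $w_k(t)$ stay in a compact set of translates of elements of $\KK$. By \eqref{weak1} and \eqref{weak2}, for large $k$,
$$
|\langle w_k(t)-w_k(t'),\psi\rangle|\le C_\psi\big(|t-t'|+\sqrt{\delta_k}\big).
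$$
The test fields separate the points of this compact set, so they define its topology. Ascoli's argument then gives a subsequence such that $w_k(t)\to V(t)$ uniformly in space, locally uniformly in time. The limit $V$ is continuous, and each $V(t)$ is a translate of an element of $\KK$. By \eqref{weak2} we can pass to the limit in \eqref{weak1}, so $V$ is a $\KK$-flow. The continuity of $Q$ gives the conclusion.

{\bf(3)} The same argument applies to a sequence of $\KK$-flows, with $m=w=V$ and $\TT=V\otimes V$. In this case the left-hand side of \eqref{weak2} vanishes for every $b$. So the argument of (1) excludes $|X(t')-X(t)|\ge R_0$ directly, and no continuity of $X$ is needed.
\end{proof}

By the first point, a piecewise linear interpolation of $X$ gives a path $Y$ such that
$$
|X-Y|\le C\qquad\hbox{and}\qquad|\dot Y|\le C.
$$
From now on $\phi$ and $B$ are those of Proposition \ref{test}, for this $q$ and this $Y$.

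\subsection{Reduction to a point source}

\begin{prop}\label{point}
For $L\ge1/\eps$ we have
$$
\int_0^L\langle\TT(s),\phi(s)\rangle\,ds=B+o(1)\,L,
$$
where $o(1)\to0$ as $\delta\to0$, uniformly with respect to $\eps\le\delta$, to $L$ and to the solution.
\end{prop}

\begin{proof}
We set $y=x-Y(s)$ and evaluate $G$ at $y$. Since $|X-Y|\le C$, the bounds \eqref{decay} hold for $w$ in the variable $y$. By \eqref{split},
$$
\TT=(w\otimes w-G\otimes G)+\TT'+2(w-G)\odot n+\big(G\otimes G+2G\odot n\big).
$$

The first term has integral $q(s)$ and is bounded by $C\langle y\rangle^{-d-1}$. Proposition \ref{test}-(1) gives
$$
|\phi(s,x)-\phi(s,Y(s))|\le C\min(1,\eps|y|).
$$
Hence
$$
\langle w\otimes w-G\otimes G,\phi\rangle=q(s):\overline{\phi(s,Y(s))}+O\big(\eps\log\tfrac1\eps\big).
$$
By Proposition \ref{test}-(2), the time integral of the main term is $B$.

In the ball $|x-X(s)|\le\frac1{\delta\eps}$, the function $\phi$ is bounded and the mass of $\TT'$ is at most $C\delta$. Outside this ball, $|\phi|\le C\sqrt\delta$ and the mass of $\TT'$ is bounded. Therefore $|\langle\TT',\phi\rangle|\le C\sqrt\delta$.

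The field $w-G$ is bounded in $L^2\cap L^\infty$. The same splitting and Proposition \ref{energy}-(1) give $|\langle(w-G)\odot n,\phi\rangle|\le C\sqrt\delta$.

The last bracket vanishes when $G=0$. Otherwise it is estimated in Lemma \ref{circ}, where we choose first $R$ large and then $\delta$ small.
\end{proof}

\subsection{Upper bound of $L$}

\begin{proof}[Proof of Theorem \ref{thm1}]
If there is a silent $\KK$-flow, the Dirac mass at its quadrupole shows that $\PP(\KK)=0$. Conversely, assume that $\PP(\KK)=0$. By \eqref{Pbeta}, the function $\mu\mapsto\PP(\mu)$ is lower semicontinuous on the compact set of invariant probability measures on $\XX$. So it vanishes at some $\mu$. The even measure $\nu_\mu$ is then concentrated at the origin, which gives
$$
\int_\XX\int_{\Sph}\big|(q(t)-q(0))[\theta]\big|^2d\theta\,d\mu(q)=0,\qquad\forall t\in\RR.
$$
The elements of $\XX$ are continuous, so $\mu$-almost every $q$ is constant. Hence there is a silent $\KK$-flow.

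We prove \eqref{main} by contradiction. Suppose that there is a sequence of solutions, with $\eps_k\le\delta_k\to0$ and $L_k\ge1/\eps_k$, such that
\begin{equation}\label{contra}
\Big(\sqrt{\Ac_k(0)}+\sqrt{\Ac_k(L_k)}\Big)^2<P\,\eps_k^{d+2}L_k.
\end{equation}
Let $\mu_k$ be the law on $\mathcal B$ of $q_k(s+\cdot)$, when $s$ is uniformly distributed in $[0,L_k]$. Along a subsequence, $\mu_k$ converges to a probability measure $\mu$. This measure is shift-invariant because $L_k\to\infty$. It is carried by $\XX$, by Proposition \ref{limit}-(2) applied to times in $[\sqrt{L_k},L_k-\sqrt{L_k}]$. Thus $\PP(\mu)\ge\PP(\KK)>P$, and we can fix $\beta$ such that $\PP_\beta(\mu)>P$.

Since $J_\beta$ is continuous on $\mathcal B$, Proposition \ref{test}-(2) yields
$$
\frac{B_k}{L_k}=\int J_\beta\,d\mu_k+o(1)\longrightarrow2\PP_\beta(\mu).
$$
Combining Proposition \ref{test}-(3) with Proposition \ref{point}, we obtain
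$$
\liminf_{k\to\infty}\frac{\big(\sqrt{\Ac_k(0)}+\sqrt{\Ac_k(L_k)}\big)^2}{\eps_k^{d+2}L_k}\ge\lim_{k\to\infty}\frac{\big(B_k+o(L_k)\big)^2}{2B_kL_k}=\PP_\beta(\mu)>P.
$$
This contradicts \eqref{contra}. Finally, Proposition \ref{energy}-(3) gives $\Ac\le E+\frac14$ for small $\eps$, and \eqref{exit} follows.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
When $G=0$ we have at each time
$$
\En=\int e_w+\frac12\|w\|_{L^2}^2+\int n\cdot w\,dx-\frac\eps2\int\sigma|w|^2dx.
$$
The last two integrals are $O(\sqrt\delta)$, by Proposition \ref{energy}-(1) and \eqref{decay}. The assumptions of Corollary \ref{cor1} and Proposition \ref{energy}-(3) then give, as $\delta\to0$,
$$
\Ac(0)=o(1),\qquad\Ac(L)\le\frac12\|w(0)\|_{L^2}^2-\frac12\|w(L)\|_{L^2}^2+o(1).
$$
It remains to insert these bounds into \eqref{main}. Corollary \ref{cor2} follows from Theorem \ref{thm1}, formula \eqref{Pper} and Propositions \ref{leap} and \ref{rot}.
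\end{proof}

\section{Optimality for periodic flows}

This section contains the proof of Theorem \ref{thm2}. We solve Lighthill's linear equation with a prescribed source, and then absorb the nonlinear terms into the defects. Let $2\pi/\omega$ be the period of $\VV$, and set $y=x-Ut$.

\subsection{Regularization}
We convolve $\VV$ and $\VV\otimes\VV$ with a Fej\'er kernel of order $N$ in time, and with a real Schwartz approximation of the identity with compact spectrum in space. This gives two functions $V^\flat$ and $H$ of $(t,y)$, with
$$
H=\sum_{|k|\le N}H_k(y)e^{ik\omega t},\qquad|V^\flat|\le C\langle y\rangle^{-d},\qquad|H|\le C\langle y\rangle^{-2d},\qquad\widehat{H_k}(0)=c_kQ_k,
$$
where $0\le c_k\le1$. In the variables $(t,x)$ they satisfy
\begin{equation}\label{sol}
\partial_tV^\flat+\mathcal P\diver H=0,\qquad\diver V^\flat=0,
\end{equation}
where $\mathcal P$ is Leray's projector. Given $\delta'>0$, dominated convergence allows us to choose the kernels so that
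\begin{equation}\label{moll}
\int\sup_t\Big(|H-V^\flat\otimes V^\flat|+|V^\flat-\VV|^2\Big)dy\le\delta'.
\end{equation}
We denote by $C'$ the constants which depend on this choice.

\subsection{The linear wave}
Take $\beta$ equal to $1$ on $[\omega/4,4N\omega]$. We define a real scalar function $S=\sum_{0<|k|\le N}S_k(y)e^{ik\omega t}$ by
$$
\widehat{S_k}(\xi)=-\beta(|\xi|/\eps)\,\big(\widehat{H_k}(\xi)-\widehat{H_k}(0)\big)[\theta].
$$
Thus $S_k=g_\eps:\int H_k-g_\eps*H_k$, where $g_\eps=\eps^dg(\eps\,\cdot)$ and $g$ is a matrix-valued Schwartz function. Since $|y|H_k$ is integrable, we get
$$
\|S_k\|_{L^1\cap L^\infty}\le C'\eps,\qquad\int S_k\,dy=0.
$$

We now solve \eqref{wave} with $H+S\,\Id$ in place of $\TT$. In the moving frame the equation reads
$$
\partial_t\widehat W=i\Lambda\widehat W+i|\xi|\Big(\sum_{|k|\le N}f_k(\xi)e^{ik\omega t}+\beta(|\xi|/\eps)\,q(t)[\theta]\Big),\qquad\Lambda=\frac{|\xi|}\eps+U\cdot\xi,
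$$
with
$$
f_0=\widehat{H_0}[\theta],\qquad f_k=\big(1-\beta(|\xi|/\eps)\big)\widehat{H_k}[\theta]\quad(k\ne0),\qquad q(t)=\sum_{0<|k|\le N}c_kQ_ke^{ik\omega t}.
$$
For small $\eps$ we have $|k\omega-\Lambda|\ge\frac{|\xi|}{4\eps}$ on the support of $f_k$. So the first part of the source has the periodic response $W^p$, with coefficients $|\xi|f_k/(k\omega-\Lambda)$. These coefficients are $O(\eps)$ and have compact support. For the second part we take the solution $W^r$ which vanishes at $t=0$. In the original frame,
$$
\widehat{W^r}(t,\eps\eta)=i\eps\,\beta(|\eta|)|\eta|\int_0^te^{i(t-s)|\eta|-i\eps\eta\cdot Us}q(s)[\theta]\,ds.
$$
By Lemma \ref{kernel}, for $t\in[0,L]$,
$$
|W^r|+\big|\nabla\DD^{-1}W^r\big|\le C'\eps^{d+1}\Big(\langle\eps y\rangle^{-\frac{d-1}2}\mathbf 1_{\{\eps|y|\le4L\}}+\langle\eps y\rangle^{-d}\Big).
$$

We set $\sigma^\flat=\mathrm{Re}(W^p+W^r)$ and $u=-\nabla\DD^{-1}\mathrm{Im}(W^p+W^r)$. For $L=c_0\eps^{-d-2}$ we have obtained
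\begin{equation}\label{max}
\|(\sigma^\flat,u)\|_{L^\infty}\le C'\eps,\qquad\int\sup_{0\le t\le L}|(\sigma^\flat,u)|^2dy\le C'(\eps^2+c_0).
\end{equation}
The wave equation and \eqref{sol} give, in the variables $(t,x)$,
\begin{equation}\label{lin}
\eps\partial_t\sigma^\flat+\diver u=0,\qquad\partial_t(V^\flat+u)+\frac1\eps\nabla\sigma^\flat+\diver(H+S\,\Id)=0.
\end{equation}

\subsection{Proof of Theorem \ref{thm2}}
Let $C_1$ be a large constant depending only on $\gamma$, and define
$$
\Theta(y)=C_1\sup_{0\le t\le L}\Big(|H-V^\flat\otimes V^\flat|+|S|+|V^\flat||u|+|u|^2+|\sigma^\flat|^2+\eps|V^\flat|^2\Big).
$$
By \eqref{moll} and \eqref{max}, for $c_0\le1$,
$$
\|\Theta\|_{L^\infty}\le C',\qquad\|\Theta\|_{L^1}\le C_1\delta'+C'(\eps+\sqrt{c_0}).
$$
The function $\Theta$ is stationary in the moving frame, and for this reason it does not radiate. Indeed, \eqref{lin} shows that the two equations of \eqref{gen} are satisfied by
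$$
\sigma=\sigma^\flat-\eps\Theta,\qquad m=V^\flat+u-\eps^2\Theta\,U,\qquad\TT=H+(S+\Theta)\Id-\eps^2\Theta\,U\otimes U.
$$
We have $\rho=1+\eps\sigma=1+O(\eps^2)$. We define the defects by
$$
R_p=\frac\Theta4-\Pi,\qquad R_v=\TT-\frac{m\otimes m}\rho-\frac\Theta4\Id.
$$
For small $\eps$,
$$
\Pi\le C|\sigma^\flat|^2+C'\eps^2\Theta,\qquad\Big|\frac{m\otimes m}\rho-V^\flat\otimes V^\flat\Big|\le C\big(|V^\flat||u|+|u|^2+\eps|V^\flat|^2\big)+C'\eps^2\Theta.
$$
If $C_1$ is large enough, it follows that $R_p\ge0$ and $|R_v-\frac34\Theta\,\Id|\le\frac12\Theta$. So we have a generalized solution. Its total energy is
$$
\En=\frac12\int\tr\TT\,dx+\Big(\frac1{4(\gamma-1)}-\frac d8\Big)\int\Theta\,dy.
$$
It is constant, since $\int S=0$ and $\int\tr H=\|V\|_{L^2}^2$.

Next, we have $e_V\le C\big(|V^\flat-V|^2+\Theta\big)$. The first bound in \eqref{close} follows by choosing successively $\delta'$, $c_0$ and $\eps$ small.

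The acoustic unknown of this solution differs from $W^r$ by $O(\eps)$ in $L^2$. Hence $\Ac(0)=O(\eps^2)$ and
$$
\sqrt{2\Ac(L)}=\|W^r(L)\|_{L^2}+O(\eps)=\sqrt{\eps^{d+2}B}+O(\eps),
$$
where $B$ is associated with $\mathbf 1_{[0,L]}q$ and $Y(t)=Ut$. By Proposition \ref{test}-(2), whose proof uses only a bound on $q$, the ratio $B/(2L)$ converges to the sum \eqref{Pper} with $Q_k$ replaced by $c_kQ_k$. This sum is at most $\PP(V)$, which proves the second bound in \eqref{close}.

If $V$ is silent, then $q=0$ and $W^r=0$. All the functions are periodic in the moving frame, so the construction is valid for all times. \qed

\section{Appendix}

The first lemma bounds the wave emitted by a subsonic source, independently of the duration of the emission.

\begin{lem}\label{kernel}
Let $a\in C_c^\infty(\RR^d\setminus\{0\})$ and $K_a(t,y)=\int e^{it|\eta|+iy\cdot\eta}a(\eta)\,d\eta$. Let $L\ge1$ and let $Y:[0,L]\to\RR^d$ satisfy $\eps|\dot Y|\le\frac12$. Then for $s\in[0,L]$,
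$$
\int_0^L\big|K_a\big(s-t,\eps(x-Y(t))\big)\big|\,dt\le C_a\big\langle\eps(x-Y(s))\big\rangle^{-\frac{d-1}2}.
$$
If $\eps|x-Y(s)|\ge4L$, the exponent $-\frac{d-1}2$ can be replaced by $-d$.
\end{lem}

\begin{proof}
The stationary phase on the sphere, followed by integrations by parts in the radial variable, gives the classical estimate
\begin{equation}\label{stat}
|K_a(t,y)|\le C_{a,N}\big\langle|t|+|y|\big\rangle^{-\frac{d-1}2}\big\langle|t|-|y|\big\rangle^{-N},\qquad\forall N\ge0.
\end{equation}
Set $y_t=\eps(x-Y(t))$. The function $t\mapsto|y_t|$ is $\frac12$-Lipschitz, so $|s-t|+|y_t|\ge|y_s|$. On each side of $t=s$, the function $t\mapsto|s-t|-|y_t|$ is monotone, with slope at least $\frac12$ in absolute value. Hence
$$
\int_0^L\big\langle|s-t|-|y_t|\big\rangle^{-2}dt\le C,
$$
and the first claim follows. If $|y_s|\ge4L$, then $|y_t|-|s-t|\ge\frac12|y_s|$ on $[0,L]$, and we use \eqref{stat} with $N=d+2$.
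\end{proof}

The second lemma deals with the circulation. A direct estimate would lose the factor $\|G\phi\|_{L^2}$, which is of order $(\log\frac1\eps)^{1/2}$.

\begin{lem}\label{circ}
Let $d=2$ and keep the notations of Proposition \ref{point}. For $R\ge4$ and $\eps\le\frac14R^{-2}$,
$$
\frac1L\Big|\int_0^L\big\langle G\otimes G+2G\odot n,\phi\big\rangle\,ds\Big|\le C\Big(\frac1R+\sqrt{\delta\log R}+\eps\log\frac1\eps\Big).
$$
\end{lem}

\begin{proof}
Set $\lambda=\log\frac1\eps$. Recall that $G$ is evaluated at $y=x-Y(s)$ and that $1+\eps L\le2\eps L$. We have
$$
\langle G\otimes G,\phi\rangle=\frac d{ds}\langle G\otimes G,\phi_1\rangle-\langle G\otimes G,\dot Y\cdot\nabla\phi_1\rangle,\qquad\int\langle y\rangle^{-2}\langle\eps y\rangle^{-\frac12}dy\le C\lambda.
$$
By Proposition \ref{test}-(1), the term $G\otimes G$ therefore contributes $O(\eps\lambda L)$.

\emph{Reduction to the intermediate zone.} Let $\varphi$ be a smooth radial function supported in $\frac12\le|y|\le2$, with $\sum_{j\in\mathbb Z}\varphi(2^{-j}y)=1$ for $y\ne0$. We define
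$$
g(y)=\sum_{R\le2^j\le\frac1{R\eps}}\varphi(2^{-j}y)G(y)=\sum_{R\le2^j\le\frac1{R\eps}}2^{-j}g_0(2^{-j}y),
$$
where $g_0\in C_c^\infty$ is odd. The $L^2$ norm of $(G-g)\otimes\phi$ is at most $C\sqrt{\log R}$ on the whole plane, and at most $C\sqrt\delta$ outside the ball $|x-X(s)|\le\frac1{\delta\eps}$. Proposition \ref{energy}-(1) gives
$$
|\langle(G-g)\odot n,\phi\rangle|\le C\sqrt{\delta\log R}.
$$
Set $M(s)=\overline{\phi(s,Y(s))}$. Since $|\bar\phi-M|\le C\eps|y|$, we have $\|g\otimes(\bar\phi-M)\|_{L^2}\le C/R$. Moreover $\int|g||w-G|\,dx\le C/R$. So, with an error $O(R^{-1}+\eps)$ at each time, we can replace $\phi$ by its value at $Y(s)$ and $n$ by $m-G$. It remains to estimate the integrals
$$
\int_0^LM_{ab}(s)\,z(s)\,ds,\qquad z(s)=\int(m-G)\cdot\Psi(y)\,dx,\qquad\Psi=g_b\,e_a,\quad a,b\in\{1,2\}.
$$

We write $\Psi=\Psi^0+\nabla\pi$ with $\diver\Psi^0=0$, and accordingly $z=z^0+z^1$. Since $g_0$ has zero mean, we have $\pi=\sum_j\pi_0(2^{-j}y)$ with $|\nabla^k\pi_0|\le C_k\langle y\rangle^{-2-k}$. Summing over $j$, we find
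$$
|\nabla\Psi^0|\le\frac C{(R+|y|)^2},\qquad\|\pi\|_{L^2}\le\frac C{R\eps},\qquad\|\pi\|_{L^\infty}+\|(\Psi^0,\nabla\pi)\|_{L^2\cap L^\infty}\le C\lambda.
$$
The function $\pi$ and the stream function of $\Psi^0$ are $O(|y|^{-2})$ at infinity, with the corresponding decay of their derivatives. After truncation they can thus be used as test functions in \eqref{gen}.

\emph{The solenoidal part.} The integral $\int G\cdot\Psi^0\,dx$ does not depend on $s$, so
$$
\dot z^0=\langle\TT,\nabla\Psi^0\rangle-\int m\cdot(\dot Y\cdot\nabla)\Psi^0\,dx.
$$
We have $|\TT|+|m|\le C\langle y\rangle^{-1}+C|n|+|\TT'|$. Proposition \ref{energy} then gives $|\dot z^0|\le C/R$ and $|z^0|\le C\lambda$. On the other hand,
$$
M=\frac d{ds}\overline{\phi_1(s,Y(s))}+O(\eps).
$$
An integration by parts in $s$ yields
$$
\Big|\int_0^LM_{ab}\,z^0\,ds\Big|\le C\Big(\frac LR+\lambda(1+\eps L)\Big).
$$

\emph{The gradient part.} Since $G$ is divergence-free, the continuity equation gives
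$$
z^1=\int m\cdot\nabla\pi\,dx=\frac d{ds}\Big(\eps\int\sigma\pi\,dx\Big)+\eps\,\dot Y\cdot\int\sigma\nabla\pi\,dx.
$$
By Proposition \ref{energy}-(1), the quantity under the time derivative is $O(R^{-1}+\eps^2\lambda)$, and the last term is $O(\eps\lambda)$. The functions $M$ and $\dot M$ are bounded, so another integration by parts gives
$$
\Big|\int_0^LM_{ab}\,z^1\,ds\Big|\le C\Big(\frac1R+\eps\lambda\Big)L.
$$
Adding these estimates proves the lemma.
\end{proof}

\end{document}
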